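\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\De}{\Delta}
\newcommand{\bF}{\mathbb F}
\newcommand{\bA}{\mathbb A}
\newcommand{\fa}{\mathfrak a}

\begin{document}

\title{The error term in the Serre--Oesterl\'e formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $p$-adic integral points of a $d$-dimensional variety occupy
asymptotically $\mu p^{nd}$ residue classes modulo $p^n$. The error term
is known to save some power of $p^n$, also for semi-algebraic sets of
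points. We determine the optimal saving, for every variety and every
prime, in terms of a resolution of singularities. We also express
Serre's Poincar\'e series by Igusa integrals, up to a function
holomorphic in $|T|<p^{1-d}$. For a non-degenerate hypersurface
singularity we read the saving from the Newton boundary.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a finite extension of $\mathbb Q_p$ with ring of integers
$R$, uniformizer $\pi$ and residue field $\bF_q$. Let
$X\subset\bA^m_K$ be a reduced closed subvariety of pure dimension
$d\ge1$, and let $\Omega\subset R^m$ be compact and open. We put
$A=X(K)\cap\Omega$ and assume that $A$ contains a regular point of $X$.
For $S\subset R^m$, let $N_n(S)$ be the cardinality of the image of $S$
in $(R/\pi^n)^m$. Thus $N_n(A)$ counts the solutions modulo $\pi^n$
which lift to exact solutions in $\Omega$.

In \cite{Se}, Serre proved that $N_n(A)=O(q^{nd})$. Oesterl\'e
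\cite{Oe} showed that $q^{-nd}N_n(A)$ tends to the $d$-dimensional
volume $\mu(A)$, and raised the problem of the speed of convergence.
Denef \cite{De} proved that the {\it Serre series}
$P(T)=\sum_{n\ge0}N_n(A)T^n$ is rational. Veys \cite{Ve} obtained a
power saving in the error term, even for subanalytic sets. These
results do not identify the power which is saved.

If one counts all solutions modulo $\pi^n$, liftable or not, then
Igusa's theory computes the generating series from a resolution, and
the first pole is given by the log canonical threshold (\cite{Ig,VZ}).
The Serre series is much less understood, because liftability involves
a quantifier. See \cite{DL2} for a comparison, and the introduction of
\cite{CG1} for the problem of a formula in terms of a resolution. The
series and its motivic versions have been computed for plane branches
\cite{DL1}, toric varieties \cite{LR,CG1,CG2}, irreducible
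quasi-ordinary hypersurfaces \cite{Ro,CG3}, and singularities with an
embedded resolution of a special type \cite{Ni}.

For a semi-algebraic subset $S\subset A$, put
\[
e_n(S):=\mu(S)q^{nd}-N_n(S).
\]
Let $\ga(A)$ be the supremum of the numbers $s$ such that
$e_n(S)=O(q^{n(d-s)})$ for every such $S$, the constant depending on
$S$. We call $\ga(A)$ the {\it error index} of $A$. It is the optimal
exponent in the theorem of Oesterl\'e and Veys.

In this paper we compute $\ga(A)$, with no restriction on $d$, on $p$
or on the singularities. Consider the pairs of distinct points of $X$
in the same fiber of a coordinate projection to $\bA^d$, and resolve
the closure of the set of these pairs. Let $N_E$ and $\nu_E-1$ be the
orders, along a divisor $E$, of the ideal of the diagonal and of the
volume form of $\bA^d$. Let $c$ be the minimum of $\nu_E/N_E$ over the
divisors with a $K$-point above $\Omega$. We prove in
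Theorem~\ref{main} that
\[
\ga(A)=\min(1,c).
\]
If $c<1$, the set $A$ itself attains this exponent: $e_n(A)$ is
positive for large $n$ and has the exact order
$n^{\ka-1}q^{n(d-c)}$, where the integer $\ka$ is also read from the
resolution. So $q^{c-d}$ is an actual pole of $P(T)$, the first after
$q^{-d}$. Theorem~\ref{series} describes all the poles in the disc
$|T|<q^{1-d}$. We do not describe the remaining poles (see
\S\ref{outside}). As applications, we give a bound in terms of the
degree, and we compute $\ga(A)$ from the Newton boundary for
non-degenerate hypersurfaces over a sufficiently large field
(Theorem~\ref{newton}).

The idea of cutting a $p$-adic set into almost flat graphs is taken
from Cluckers, Comte and Loeser \cite{CCL}, and we need the sharp
Lipschitz theorem of Cluckers and Halupczok \cite{CH}. The contact
between the sheets of a projection is a familiar invariant in the
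Lipschitz geometry of complex surfaces (cf.\ \cite{NPP}).

\section{Admissible partitions}

We normalize $|\pi|=q^{-1}$, use the maximum norm on $K^m$, and give
$R^d$ volume $1$. A {\it ball of level} $n$ is a coset of $\pi^nR^m$
in $R^m$. We write $a_n\asymp b_n$ if $a_n/b_n$ lies between two
positive constants for large $n$. The following results will be used.
\begin{itemize}
\item[(A)] A semi-algebraic subset of $K^d$ is a finite Boolean
combination of sets $\{g=0\}$ and $\{g\in(K^*)^e\}$, where $g$ is a
polynomial and $e\ge1$. This class is stable under projections
(\cite{Ma}).
\item[(B)] A semi-algebraic surjection has a semi-algebraic section
(\cite{vD}). A semi-algebraic map on a subset of $K^d$ is continuous
outside a proper algebraic subset of $K^d$ (\cite{SD}).
\item[(C)] If a semi-algebraic function on an open subset of $K^d$ is
locally $1$-Lipschitz, then it is $1$-Lipschitz on each part of some
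finite semi-algebraic partition (\cite{CH}).
\item[(D)] If $W\subset\bA^m_K$ has dimension at most $d-1$, then
$N_n(W(K)\cap R^m)=O(q^{n(d-1)})$ (\cite{Se}).
\end{itemize}

\begin{Lemma}\label{boundary}
Let $U\subset R^d$ be semi-algebraic. The number of balls of level $n$
in $R^d$ which meet both $U$ and its complement is $O(q^{n(d-1)})$. In
particular $N_n(U)=\vol(U)q^{nd}+O(q^{n(d-1)})$.
\end{Lemma}

\begin{proof}
Describe $U$ as in (A) by finitely many non-zero polynomials $g$, of
degree at most $D$. Choose $b\ge1$ so that $1+\pi^bR\subset(K^*)^e$
for all the exponents $e$ which occur. Let $a$ be any point of a ball
as in the statement. For one of the $g$ and some $v\in R^d$ we must
have
\[
|g(a+\pi^nv)-g(a)|>q^{-b}|g(a)|.
\]
Write $g(a+v)=\sum_kg_k(a,v)$ with $g_k$ homogeneous of degree $k$ in
$v$. Fix a finite set $F\subset R^d\setminus\{0\}$ on which no
non-zero form of degree at most $D$ vanishes identically. On the forms
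of a given degree, the maximum over $F$ and the maximum over $R^d$ are
equivalent norms. Hence there is a constant $C\ge1$, independent of
$a$ and $n$, such that
\[
Cq^{-nk}|g_k(a,v)|>|g(a)|\quad\text{for some }v\in F,\ k\ge1 .
\]
So the polynomial $t\mapsto g(a+tv)$ is non-zero and has a root
$t\in\overline K$ with $|t|\le Cq^{-n}$. On each line parallel to $v$,
the points $a$ with this property lie in at most $D$ discs of radius
$Cq^{-n}$. By Fubini's theorem, the union of our balls has volume
$O(q^{-n})$.
\end{proof}

For a subset $I\subset\{1,\dots,m\}$ with $d$ elements, let
$p_I:\bA^m\to\bA^d$ be the coordinate projection and put
$dx_I=\bigwedge_{j\in I}dx_j$. The measure $\mu$ is $\max_I|dx_I|$ on
the regular part of $A$, and is zero on the singular part. For every
$d$-dimensional subspace $L\subset\bF_q^m$, fix a set $I(L)$ such that
$p_{I(L)}$ is injective on $L$. Let $A_L$ be the semi-algebraic set of
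regular points $x\in A$ such that $T_xX\cap R^m$ reduces to $L$. On
$A_L$ the map $p_{I(L)}$ is \'etale and $\mu=|dx_{I(L)}|$.

The {\it direction} of a non-zero vector $v\in K^m$ is the reduction
of $\pi^{-\ord v}v$. A semi-algebraic set $S\subset A_L$ is called a
{\it sheet} of type $L$ if the direction of $x-y$ lies in $L$ for all
distinct $x,y\in S$. Then $p_{I(L)}$ is an isometry on $S$, and
Lemma~\ref{boundary} gives
\begin{equation}\label{onepart}
N_n(S)=\mu(S)q^{nd}+O(q^{n(d-1)}).
\end{equation}
We call $S$ {\it small} if it lies in a subvariety of dimension less
than $d$. By (D), a small set also satisfies (\ref{onepart}). A finite
semi-algebraic partition of $A$ is {\it admissible} if each part is a
sheet or is small. Any finite semi-algebraic refinement of an
admissible partition is admissible.

\begin{Proposition}\label{exist}
An admissible partition exists.
\end{Proposition}

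\begin{proof}
The singular points form a small set, so we consider one $A_L$. Put
$I=I(L)$. The fibers of $p_I$ on $A_L$ are finite of bounded
cardinality. By (A) and (B), after removing a small set, $A_L$ is a
finite disjoint union of graphs of continuous semi-algebraic maps
$\phi:U\to R^{m-d}$ with $U\subset R^d$ open. As $p_I$ is \'etale,
each $\phi$ is analytic. Let $\Lambda:R^d\to R^{m-d}$ be a linear map
whose graph reduces to $L$. The differential of $\phi$ is congruent to
$\Lambda$ modulo $\pi$, so $\pi^{-1}(\phi-\Lambda)$ is locally
$1$-Lipschitz. Applying (C) to its components, we get a partition of
$U$ such that on each part
\[
|\phi(a)-\phi(a')-\Lambda(a-a')|\le q^{-1}|a-a'|.
\]
The graph of $\phi$ over such a part is a sheet.
\end{proof}

Given an admissible partition, we denote by $M_n$ the number of balls
of level $n$ which meet at least two parts.

\begin{Proposition}\label{overlap}
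Suppose that the partition has $r$ parts.
\begin{itemize}
\item[1)] $|e_n(S)|\le rM_n+O(q^{n(d-1)})$ for every semi-algebraic
$S\subset A$.
\item[2)] $e_n(A)\ge M_n-O(q^{n(d-1)})$.
\item[3)] $\ga(A)=\sup\{s\le1\mid M_n=O(q^{n(d-s)})\}$.
\end{itemize}
\end{Proposition}

\begin{proof}
Let $S_1,\dots,S_r$ be the intersections of $S$ with the parts, and
let $k(B)$ be the number of the $S_i$ which meet a ball $B$. Summing
(\ref{onepart}) over the $S_i$, we get
\[
e_n(S)=\sum_B\,(k(B)-1)+O(q^{n(d-1)}),
\]
where $B$ runs through the balls of level $n$ meeting $S$. This proves
1) and 2).

For 3) it remains to see that $\ga(A)\le1$. Take $x\in A_L$ and
$j\in I=I(L)$. For large $l$, the map $p_I$ is a measure preserving
isometry from $A\cap(x+\pi^lR^m)$ onto $p_I(x)+\pi^lR^d$. Let $S$
consist of the points $y$ of the former set such that $\ord(y_j-x_j)$
is an even integer. Let $n\ge l$. A ball of level $n$ in
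$p_I(x)+\pi^lR^d$ which avoids the hyperplane $y_j=x_j$ is contained
in $p_I(S)$ or disjoint from it. The other $q^{(n-l)(d-1)}$ balls all
meet $p_I(S)$, in a proportion at most $q/(q+1)$ of their volume.
Therefore $e_n(S)\le-q^{(n-l)(d-1)}/(q+1)$.
\end{proof}

\begin{Corollary}
Let $A'=X'(K)\cap\Omega'$ be a second set of the same kind, with
$\dim X'=d$. If there is a semi-algebraic bi-Lipschitz bijection
$A\to A'$, then $\ga(A)=\ga(A')$.
\end{Corollary}

\begin{proof}
By taking a common refinement, we find admissible partitions which
correspond under the bijection. Let $q^b$ be a Lipschitz constant in
both directions. Then $M_n\le q^{2bm}M'_{n-b}$ for large $n$, and a
similar inequality holds with $A$ and $A'$ exchanged.
\end{proof}

\section{Resolution and the computation of $\ga(A)$}

\subsection{Good balls}
Fix an admissible partition. We say that a ball $B$ which meets $A$ is
{\it good} if
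\begin{itemize}
\item[(i)] $B$ meets no small part,
\item[(ii)] all the sheets of the partition which meet $B$ have the
same type $L$,
\item[(iii)] $p_{I(L)}(B)\subset p_{I(L)}(S)$ for each of these sheets
$S$.
\end{itemize}
In this case $p_{I(L)}$ maps each $S\cap B$ bijectively onto
$p_{I(L)}(B)$, since it is an isometry on $S$.

\begin{Lemma}\label{good}
All but $O(q^{n(d-1)})$ of the balls of level $n$ meeting $A$ are
good.
\end{Lemma}

\begin{proof}
The exceptions to (i) are bounded by (D). Distinct balls meeting a
sheet of type $L$ have distinct images under $p_{I(L)}$. So
Lemma~\ref{boundary} bounds the exceptions to (iii).

Let $S,S'$ be sheets of types $L\ne L'$, and let $B_1\ne B_2$ be balls
of level $n$, each meeting both sheets. Take $x_i\in S\cap B_i$ and
$x_i'\in S'\cap B_i$. Since $|x_1-x_2|>q^{-n}\ge|x_i-x_i'|$, the
vectors $x_1-x_2$ and $x_1'-x_2'$ have the same direction, and it lies
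in $L\cap L'$. Fix a coordinate projection to $\bA^{d-1}$ which is
injective on $L\cap L'$. It preserves the norm of $x_1-x_2$, so it
separates $B_1$ from $B_2$. Hence at most $q^{n(d-1)}$ balls meet both
$S$ and $S'$.
\end{proof}

For $x\in A_L$, write $I(x)=I(L)$ and put
\[
\lambda_n(x):=\#\{x'\in A\mid p_{I(x)}(x')=p_{I(x)}(x),\
|x'-x|\le q^{-n}\}\ \ge1 .
\]

\begin{Proposition}\label{integral}
$\displaystyle N_n(A)=q^{nd}\int_A\frac{d\mu}{\lambda_n}
+O(q^{n(d-1)})$.
\end{Proposition}

\begin{proof}
If a good ball $B$ of level $n$ meets $k$ sheets, then
$\mu(A\cap B)=kq^{-nd}$ and $\lambda_n=k$ on $A\cap B$. So $B$
contributes $1$ to each side. Any ball of level $n$ satisfies
$\mu(A\cap B)\le rq^{-nd}$, where $r$ is the number of parts. Now
apply Lemma~\ref{good}.
\end{proof}

\subsection{Configuration varieties}
For each $I$, choose a dense Zariski open set $W_I\subset\bA^d$ over
which $p_I:X\to\bA^d$ is finite and \'etale, possibly of degree $0$.
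For $k\ge1$, let $Z_{I,k}^\circ$ be the variety of tuples
$(x^{(0)},\dots,x^{(k)})$ of distinct points of $X$ lying over the
same point of $W_I$. Let $Z_{I,k}$ be its closure in $X^{k+1}$. This
closure does not depend on $W_I$. It is empty or has pure dimension
$d$, and it is empty for large $k$. Let $\fa$ be the ideal generated
by the coordinates of the differences $x^{(j)}-x^{(0)}$, and put
$|\fa|=\max_j|x^{(j)}-x^{(0)}|=q^{-\ord\fa}$.

By Hironaka's theorem there is a resolution $h:Y_{I,k}\to Z_{I,k}$
over $K$, which is an isomorphism over $Z_{I,k}^\circ$, such that
\[
\fa\,\mathcal O_{Y_{I,k}}=\mathcal O\Bigl(-\sum_EN_EE\Bigr),\qquad
\operatorname{div}(h^*dx_I)=\sum_E(\nu_E-1)E,
\]
where the $E$ are smooth divisors with normal crossings. Note that
$\nu_E\ge1$. We choose $h$ so that, in addition, the map given by the
tangent space $T_{x^{(0)}}X$ extends to a morphism from $Y_{I,k}$ to
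the Grassmannian. This last condition is needed only for
Theorem~\ref{series}.

Let $Y_{I,k}(\Omega)$ be the compact manifold of $K$-points lying over
$\Omega^{k+1}$. The reduction $L$ of the extended tangent space is
locally constant on it. So the condition $I(L)=I$ defines a compact
open subset $Y'_{I,k}$. We consider the Igusa integral
\[
\zeta_{I,k}(t):=\int_{Y'_{I,k}}t^{\ord\fa}\,|h^*dx_I| .
\]
Locally the integrand is monomial. By Igusa's computation (\cite{Ig},
and \cite{VZ} for ideals), $\zeta_{I,k}(t)$ is a rational function
whose denominator divides $\prod_E(1-q^{-\nu_E}t^{N_E})$.

\begin{Theorem}\label{series}
Put $t=q^dT$. The difference
\[
P(T)-\frac{\mu(A)}{1-t}-\sum_I\sum_{k\ge1}\frac{(-1)^k}{(k+1)!}\,
\frac{\zeta_{I,k}(1)-t\,\zeta_{I,k}(t)}{1-t}
\]
is holomorphic in $|T|<q^{1-d}$. In particular, every pole of $P(T)$
in this disc, other than $q^{-d}$, is a root of
$1-q^{dN_E-\nu_E}T^{N_E}$ for some $E$.
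\end{Theorem}

\begin{proof}
For a positive integer $\lambda$, integration of $(1-u)^{\lambda-1}$
over $[0,1]$ gives
\[
\frac1\lambda=1+\sum_{k\ge1}\frac{(-1)^k}{(k+1)!}
(\lambda-1)\cdots(\lambda-k).
\]
For $\mu$-almost every $x$ with $I(x)=I$, we have $p_I(x)\in W_I$.
Then $(\lambda_n(x)-1)\cdots(\lambda_n(x)-k)$ is the number of points
of $Z^\circ_{I,k}(K)\cap\Omega^{k+1}$ with $x^{(0)}=x$ and
$\ord\fa\ge n$. Since $\mu=|dx_I|$ at these $x$,
Proposition~\ref{integral} becomes
\[
q^{-nd}N_n(A)=\mu(A)+\sum_I\sum_{k\ge1}\frac{(-1)^k}{(k+1)!}
\int_{Y'_{I,k}\cap\{\ord\fa\ge n\}}|h^*dx_I|+O(q^{-n}).
\]
Multiply by $t^n$ and sum over $n\ge0$.
\end{proof}

\subsection{Computation of $\ga(A)$}
The sum in Theorem~\ref{series} is alternating, so it does not show
which poles are present. For the first pole we need only the pairs
$(x,x')$, that is $k=1$, and we can drop the condition $I(x)=I$. Put
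\[
V_n:=\sum_I\int_{Z^\circ_{I,1}(K)\cap\Omega^2\cap\{|x-x'|\le q^{-n}\}}
|dx_I| .
\]

\begin{Lemma}\label{compare}
There are an admissible partition and a constant $C>0$ such that
\[
C^{-1}q^{nd}V_n\le M_n\le q^{nd}V_n+O(q^{n(d-1)}).
\]
\end{Lemma}

\begin{proof}
Let $b$ bound the degrees of the coverings over the $W_I$. By (B) we
may refine a given admissible partition so that, for every $I$, each
part has at most one point over each point of $W_I(K)$. Then the two
points of a pair occurring in $V_n$ lie in different parts and in the
same ball of level $n$. One ball contributes at most $b^2q^{-nd}$ to
each integral. This gives the first inequality.

Conversely, suppose that a good ball $B$ meets two sheets of type $L$,
and put $I=I(L)$. Over almost every point of $p_I(B)$, the two sheets
provide a point of $Z^\circ_{I,1}(K)\cap B^2$. So $B$ contributes at
least $q^{-nd}$ to $V_n$, and the second inequality follows from
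Lemma~\ref{good}.
\end{proof}

Together with Proposition~\ref{overlap}, this shows that
\begin{equation}\label{upper}
e_n(S)=O\bigl(q^{nd}V_n+q^{n(d-1)}\bigr)
\quad\text{for every semi-algebraic }S\subset A.
\end{equation}
Let $Y$ be the disjoint union of the $Y_{I,1}$, and let $Y(\Omega)$ be
the union of the $Y_{I,1}(\Omega)$. We define
\[
c:=\min\{\nu_E/N_E\mid E\subset Y,\ N_E>0,\
E\cap Y(\Omega)\ne\emptyset\}.
\]
Let $\ka$ be the largest number of divisors attaining this minimum
which pass through one point of $Y(\Omega)$. If the set above is
empty, we put $c=\infty$ and $\ka=1$.

\begin{Theorem}\label{main}
We have $\ga(A)=\min(1,c)$. More precisely:
\begin{itemize}
\item[1)] Suppose that $c<1$, or that $c=1$ and $\ka\ge2$. Then
\[
\mu(A)q^{nd}-N_n(A)\asymp n^{\ka-1}q^{n(d-c)},
\]
and $e_n(S)=O(n^{\ka-1}q^{n(d-c)})$ for every semi-algebraic
$S\subset A$. The series $P(T)$ has a pole of order exactly $\ka$ at
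$T=q^{c-d}$, and its only pole of smaller modulus is $q^{-d}$.
\item[2)] In all other cases, $e_n(S)=O(q^{n(d-1)})$ for every
semi-algebraic $S\subset A$.
\end{itemize}
\end{Theorem}

\begin{proof}
If $c=\infty$, then $\ord\fa$ is bounded on the compact set
$Y(\Omega)$, and $V_n=0$ for large $n$. Otherwise we claim that
\begin{equation}\label{volume}
V_n\asymp n^{\ka-1}q^{-cn}.
\end{equation}
Each point of $Y(\Omega)$ is the center of a polydisc with coordinates
$y_1,\dots,y_d$, on which $|\fa|$ and $|h^*dx_I|$ are constant
multiples of $\prod|y_j|^{N_j}$ and $\prod|y_j|^{\nu_j-1}|dy|$. Up to
a constant factor and a fixed shift of $n$, such a polydisc
contributes
\[
\sum_{u\in\mathbb Z_{\ge0}^d,\ \sum N_ju_j\ge n}q^{-\sum\nu_ju_j}.
\]
We have $\nu_j\ge cN_j$ for all $j$, with equality for at most $\ka$
indices. The sum of $q^{-\sum(\nu_j-cN_j)u_j}$ over the remaining
variables converges. Hence the terms with $\sum N_ju_j=l\ge1$ add up
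to $O(l^{\ka-1}q^{-cl})$. Summing over $l\ge n$ and over a finite
covering, we get the upper bound in (\ref{volume}). For the lower
bound, take a polydisc on which $\nu_j=cN_j$ for $j=1,\dots,\ka$. Keep
only the terms with $u_j=0$ for $j>\ka$ and
$n\le\sum N_ju_j<n+N_1$. Their number is $\asymp n^{\ka-1}$, and each
is at least $q^{-c(n+N_1)}$. This proves the claim.

The upper bounds in 1) and 2) now follow from (\ref{upper}). The
equality $\ga(A)=\min(1,c)$ follows from Lemma~\ref{compare} and
Proposition~\ref{overlap}\,3). In case 1) we have $q^{-n}=o(V_n)$, so
\[
e_n(A)\ge C^{-1}q^{nd}V_n-O(q^{n(d-1)})
\]
gives the required lower bound. Finally,
\[
\frac{\mu(A)}{1-q^dT}-P(T)=\sum_{n\ge0}e_n(A)T^n
\]
is rational by \cite{De}. It converges for $|T|<q^{c-d}$, and it has
the order of growth of $(q^{c-d}-T)^{-\ka}$ as $T$ increases to
$q^{c-d}$ along the real axis. The assertion on the poles follows.
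\end{proof}

\section{Applications}

\subsection{Hypersurfaces}
Let $m=d+1$, and let $X$ be defined by a reduced polynomial
$f=\sum_\al c_\al x^\al$ of degree $D\ge2$. Each $I$ is the complement
of one index $i$. We write $z=x_i$ and $a=p_I(x)$, so that a point of
$Z^\circ_{I,1}$ is a triple $(a,z,z')$ with $z\ne z'$ and
$f(a,z)=f(a,z')=0$. Taylor's formula gives
\begin{equation}\label{taylor}
\frac{\partial f}{\partial z}(a,z)=(z-z')\,Q(a,z,z'),\qquad
Q=\sum_{\al_i\ge2}c_\al\, H_{\al_i-2}(z,z')\prod_{j\ne i}x_j^{\al_j},
\end{equation}
where $H_l$ is a form of degree $l$ with integer coefficients. Recall
that the Leray form $\omega=\pm dx_I/(\partial f/\partial x_i)$ on the
regular part of $X$ is independent of $i$.

\begin{Proposition}
Let $S\subset A$ be semi-algebraic.
\begin{itemize}
\item[1)] $e_n(S)=O(q^{n(d-s)})$ with $s=2/(D(D-1))$.
\item[2)] If $X$ has rational singularities, then
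$e_n(S)=O(q^{n(d-1)})$.
\end{itemize}
\end{Proposition}

\begin{proof}
By (\ref{upper}) it suffices to estimate $V_n$.

1) Let $e$ be the degree of $f$ in $z$. We may assume that $e\ge2$.
The discriminant $G(a)$ with respect to $z$ is a non-zero polynomial
of degree at most $(e-1)(2D-e)\le D(D-1)$. Let $z_1,\dots,z_e$ be the
roots and let $f_e(a)\ne0$ be the leading coefficient. By Gauss's
lemma, $|f_e(a)|\prod_j\max(1,|z_j|)$ is bounded for $a\in R^d$. The
product formula for the discriminant then gives $|G(a)|\le C|z-z'|^2$
for any two of the roots $z,z'$ lying in $R$. If $G$ is constant, such
pairs do not contribute for large $n$. Otherwise a linear change of
coordinates makes $G$ a constant multiple of a monic polynomial in one
variable. By Fubini's theorem, $\{a\in R^d\mid|G(a)|\le\eps\}$ has
volume $O(\eps^{1/\deg G})$. Thus $V_n=O(q^{-ns})$.

2) The form $\omega$ extends to a regular form on a resolution of $X$,
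so $\int_A|\omega|<\infty$. By (\ref{taylor}) we have
$|dx_I|\le Cq^{-n}|\omega|$ on the domain of integration of $V_n$, and
each $x$ belongs to fewer than $D$ pairs $(x,x')$ for a given $I$.
Thus $V_n=O(q^{-n})$.
\end{proof}

\subsection{Non-degenerate hypersurfaces}
Assume that $f(O)=0$. For a weight $w\in\mathbb Q_{>0}^m$, let
$\ell(w)$ be the minimum of $\langle w,\al\rangle$ on the support of
$f$, and let $\De(w)$ be the set of exponents in the support at which
it is attained. Put $|w|=\sum_jw_j$. We assume that $f$ is {\it
non-degenerate} at $O$: for every such $w$, the polynomial
$\sum_{\al\in\De(w)}c_\al x^\al$ and its partial derivatives have no
common zero in $(\overline K{}^*)^m$ (\cite{Ko,Ok}). The next lemma is
a standard use of the toric resolution.

\begin{Lemma}\label{leray}
There are constants $C,l_0>0$ such that, for all integral $w$ with
$\min_jw_j\ge l_0$,
\[
\int_{X(K)\cap\{\ord x_j=w_j,\ 1\le j\le m\}}|\omega|
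\le Cq^{\ell(w)-|w|}.
\]
\end{Lemma}

\begin{proof}
Take a regular simplicial subdivision of the dual Newton diagram. A
point $x$ with $\ord x_j=w_j$ has coordinates $y\in R^m$ in the toric
chart of a maximal cone containing $w$. In this chart
$f=y^\beta\tilde f(y)$, where $\tilde f$ is a polynomial and
$|y^\beta|=q^{-\ell(w)}$. On $X$, the vector
$(x_j\,\partial f/\partial x_j)_j$ is obtained from
$y^\beta(y_k\,\partial\tilde f/\partial y_k)_k$ by a unimodular
matrix.

On a torus orbit lying over $O$, the function $\tilde f$ is a monomial
times the polynomial of a compact face. By non-degeneracy, $\tilde f$
and the $y_k\,\partial\tilde f/\partial y_k$ have no common zero over
$O$. As $R^m$ is compact and there are finitely many charts, we find
$\eps>0$ and $l_0$ such that
\[
\max_j|x_j\,\partial f/\partial x_j|\ge\eps q^{-\ell(w)}
\]
on the domain of integration. Consider the subset on which the index
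$j$ attains this maximum, and let $J$ be the complement of $j$. There
$|\omega|\le\eps^{-1}q^{\ell(w)-w_j}|dx_J|$. The map $p_J$ is at most
$D$ to one on this subset, and its image has volume at most
$q^{w_j-|w|}$. Summing over $j$ proves the lemma.
\end{proof}

We define, with the convention $\inf\emptyset=\infty$,
\[
c(f):=\inf\Bigl\{\frac{|w|-w_i}{w_i}\ \Big|\
w\in\mathbb Q_{>0}^m,\ 1\le i\le m,\
\al_i\ge2\text{ for some }\al\in\De(w)\Bigr\}.
\]
One may restrict $\al$ to the vertices, so $c(f)$ depends only on the
Newton boundary. Put $c_0=\min(1,c(f))$.

\begin{Theorem}\label{newton}
Let $f$ be non-degenerate at $O$.
\begin{itemize}
\item[1)] If $\Omega$ is a sufficiently small ball around $O$, then
$e_n(S)=O(q^{n(d-s)})$ for all $s<c_0$ and all semi-algebraic
$S\subset A$.
\item[2)] There is a finite extension $K_1$ of $K$ with the following
property. Over every finite extension of $K_1$, we have $\ga(A)=c_0$
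for all sufficiently small balls $\Omega$ around $O$.
\end{itemize}
\end{Theorem}

\begin{proof}
1) We may assume that $0<s<c_0$. By (\ref{upper}) it is enough to
prove, for each $i$, the convergence of
\[
\int_{Z^\circ_{I,1}(K)\cap\Omega^2}|z-z'|^{-s}|dx_I|.
\]
By symmetry we restrict to $|z|\ge|z'|$. After removing a set of
measure zero, all the coordinates of $x=(a,z)$ are non-zero. Put
$w_j=\ord x_j$. Let $\ell_i(w)$ be the minimum of
$\langle w,\al\rangle$ over the exponents in the support with
$\al_i\ge2$. (If there is no such exponent, the domain is empty.) From
(\ref{taylor}), $|z-z'|\le|z|$ and $s<1$, we get
\[
|z-z'|^{-s}|dx_I|=|z-z'|^{1-s}|Q|\,|\omega|
\le Cq^{-\ell_i(w)+(1+s)w_i}|\omega|.
\]
Put $w^*=|w|-w_i$ and $\delta=\ell_i(w)-\ell(w)\ge0$. By
Lemma~\ref{leray}, the integral is at most a constant times
\begin{equation}\label{sum}
\sum_{w\in\mathbb Z_{>0}^m}q^{-(w^*+\delta-sw_i)}.
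\end{equation}

We claim that $w^*+\delta\ge c_0w_i$. This is clear if
$\delta\ge w_i$. Otherwise, let $w'$ be the positive weight obtained
by replacing $w_i$ by $w_i-\delta$. An exponent with $\al_i\le1$
satisfies $\langle w',\al\rangle\ge\ell(w)-\delta$. An exponent with
$\al_i\ge2$ which attains $\ell_i(w)$ satisfies
$\langle w',\al\rangle\le\ell_i(w)-2\delta=\ell(w)-\delta$. Hence
$\De(w')$ contains an exponent with $\al_i\ge2$, and therefore
$w^*\ge c_0(w_i-\delta)$. As $c_0\le1$, the claim follows.

The claim gives $|w|\le(1+1/c_0)(w^*+\delta)$ and
$w^*+\delta-sw_i\ge(1-s/c_0)(w^*+\delta)$. So (\ref{sum}) converges.

2) Choose $K_1$ so that each divisor $E\subset Y$ which meets the
fiber over $(O,O)$ has a $K_1$-point in this fiber. We also require
that a resolution of $X$ has a $K_1$-point over $O$, so that regular
points accumulate at $O$. Extension of the field does not change the
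numbers $N_E,\nu_E$. Let $(w,i)$ be as in the definition of $c(f)$. By
1) and Theorem~\ref{main}, it suffices to find one of these divisors
with $N_E>0$ and $\nu_E/N_E\le w^*/w_i$.

Let $v$ be the monomial valuation of $K(a)$, trivial on $K$, with
$v(x_j)=w_j$ for $j\ne i$. Extend it to an algebraic closure. Since
$\De(w)$ contains an exponent with $\al_i\ge2$, the Newton polygon of
$f$ with respect to $z$ shows that $f$ has two roots $z,z'$ of
valuation at least $w_i$. They are distinct because $f$ is reduced.
Thus $(a,z,z')$ is the generic point of a component of $Z_{I,1}$. On
this component, $v$ is a multiple of a divisorial valuation centered
at $(O,O)$, and $v(\fa)\ge w_i$.

The form $dx_I/\prod_{j\ne i}x_j$ has a simple pole along the divisor
of the monomial valuation, and simple poles are preserved by finite
extensions in characteristic zero. So the logarithmic order of $dx_I$
along $v$ is $w^*$. Let $E$ run through the divisors which contain the
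center of $v$ on $Y$, and let $v(E)>0$ be the value of a local
equation of $E$. Near this center, $h^*dx_I$ is a logarithmic form
multiplied by a local equation of $\sum\nu_EE$. A logarithmic form has
at most a simple pole along any divisor over $Y$. Hence
\[
\sum_E\nu_E\,v(E)\le w^*,\qquad\sum_EN_E\,v(E)\ge w_i,
\]
and one of these divisors has the required property.
\end{proof}

\begin{Example}
(1) Let $f=x_1^{a_1}+\cdots+x_m^{a_m}$ with
$2\le a_1\le\cdots\le a_m$. The exponent of $x_i^{a_i}$ belongs to
$\De(w)$ exactly when $a_iw_i\le a_jw_j$ for all $j$. Therefore
\[
c(f)=a_1\Bigl(\frac1{a_2}+\cdots+\frac1{a_m}\Bigr).
\]
For instance, over a sufficiently large field, the surface
$x^2+y^5+z^7=0$ has error index $24/35$ near $O$, and $q^{-46/35}$ is
a pole of its local Serre series.

(2) Let $f=x^2+y^5+z^7+xyz$. If $\De(w)$ contains an exponent with
$\al_i\ge2$, then comparison with $xyz$ gives $2w_i\le|w|$. So
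$c(f)\ge1$. Near $O$, the only pole of the Serre series in
$|T|<q^{-1}$ is $q^{-2}$.
\end{Example}

\section{Remarks}

\subsection{Igusa's series as a special case}
Let $g\in R[x_1,\dots,x_d]$ be a non-zero polynomial, let
$X=\{z(z-g)=0\}$ and let $\Omega=R^{d+1}$. Then $A$ is the union of
two graphs, and
\[
N_n(A)=2q^{nd}-\#\{a\in(R/\pi^n)^d\mid g(a)\equiv0\bmod\pi^n\}.
\]
So the error term is the sequence studied by Igusa, and $\ga(A)$ is
the $K$-analytic log canonical threshold of $g$ on $R^d$, provided
that $g$ has a zero there. For $g=x_1x_2$ and $d=2$ we get
$e_n(A)=(n+1)q^n-nq^{n-1}$. This is an instance of the boundary case
$c=1$, $\ka=2$ of Theorem~\ref{main}.

\subsection{Poles outside the disc}\label{outside}
In case 2) of Theorem~\ref{main}, the bound $q^{n(d-1)}$ is attained
by a subset of $A$, but the error for $A$ itself can be smaller. Its
size may then depend on arithmetic data. Let $X$ be the affine cone
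over a projective plane curve $\mathcal C$ which is smooth over $R$,
and let $\Omega=R^3$. Sorting the points by their norm and using
Hensel's lemma, we find
\[
N_n(A)=1+\frac{\#\mathcal C(\bF_q)}{q+1}\,(q^{2n}-1).
\]
Hence $T=1$ is a pole of $P(T)$ if and only if the trace of Frobenius
on the first cohomology of $\mathcal C$ is non-zero. For a plane cubic
both possibilities occur. By Theorem~\ref{main}, no such cancellation
can affect the pole $q^{c-d}$ when $c<1$.

\begin{thebibliography}{99}

\bibitem{CCL} R. Cluckers, G. Comte and F. Loeser, {\it Local metric
properties and regular stratifications of $p$-adic definable sets},
Comment. Math. Helv. {\bf 87} (2012), 963--1009.

\bibitem{CH} R. Cluckers and I. Halupczok, {\it Approximations and
Lipschitz continuity in $p$-adic semi-algebraic and subanalytic
geometry}, Selecta Math. (N.S.) {\bf 18} (2012), 825--837.

\bibitem{CG1} H. Cobo Pablos and P. D. Gonz\'alez P\'erez, {\it
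Motivic Poincar\'e series, toric singularities and logarithmic
jacobian ideals}, arXiv:1011.3697.

\bibitem{CG2} H. Cobo Pablos and P. D. Gonz\'alez P\'erez, {\it
Arithmetic motivic Poincar\'e series of toric varieties},
arXiv:1011.3696.

\bibitem{CG3} H. Cobo Pablos and P. D. Gonz\'alez P\'erez, {\it
Geometric motivic Poincar\'e series of quasi-ordinary singularities},
arXiv:1011.2950.

\bibitem{De} J. Denef, {\it The rationality of the Poincar\'e series
associated to the $p$-adic points on a variety}, Invent. Math.
{\bf 77} (1984), 1--23.

\bibitem{DL1} J. Denef and F. Loeser, {\it Definable sets, motives and
$p$-adic integrals}, J. Amer. Math. Soc. {\bf 14} (2001), 429--469.

\bibitem{DL2} J. Denef and F. Loeser, {\it On some rational generating
series occuring in arithmetic geometry}, arXiv:math/0212202.

\bibitem{vD} L. van den Dries, {\it Algebraic theories with definable
Skolem functions}, J. Symbolic Logic {\bf 49} (1984), 625--629.

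\bibitem{Ig} J.-I. Igusa, {\it An introduction to the theory of local
zeta functions}, AMS/IP Stud. Adv. Math. {\bf 14}, 2000.

\bibitem{Ko} A. G. Kouchnirenko, {\it Poly\`edres de Newton et nombres
de Milnor}, Invent. Math. {\bf 32} (1976), 1--31.

\bibitem{LR} M. Lejeune-Jalabert and A. J. Reguera, {\it The
Denef--Loeser series for toric surface singularities}, Rev. Mat.
Iberoamericana {\bf 19} (2003), 581--612.

\bibitem{Ma} A. Macintyre, {\it On definable subsets of $p$-adic
fields}, J. Symbolic Logic {\bf 41} (1976), 605--610.

\bibitem{NPP} W. D. Neumann, H. M. Pedersen and A. Pichon, {\it A
characterization of Lipschitz normally embedded surface
singularities}, J. London Math. Soc. {\bf 101} (2020), 612--640.

\bibitem{Ni} J. Nicaise, {\it Arcs and resolution of singularities},
arXiv:math/0402101.

\bibitem{Oe} J. Oesterl\'e, {\it R\'eduction modulo $p^n$ des
sous-ensembles analytiques ferm\'es de $\mathbb Z_p^N$}, Invent. Math.
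{\bf 66} (1982), 325--341.

\bibitem{Ok} M. Oka, {\it Non-degenerate complete intersection
singularity}, Hermann, Paris, 1997.

\bibitem{Ro} G. Rond, {\it S\'eries de Poincar\'e motiviques d'un
germe d'hypersurface irr\'eductible quasi-ordinaire},
arXiv:math/0502216.

\bibitem{SD} P. Scowcroft and L. van den Dries, {\it On the structure
of semialgebraic sets over $p$-adic fields}, J. Symbolic Logic
{\bf 53} (1988), 1138--1164.

\bibitem{Se} J.-P. Serre, {\it Quelques applications du th\'eor\`eme
de densit\'e de Chebotarev}, Publ. Math. IH\'ES {\bf 54} (1981),
123--201.

\bibitem{Ve} W. Veys, {\it Reduction modulo $p^n$ of $p$-adic
subanalytic sets}, Math. Proc. Cambridge Philos. Soc. {\bf 112}
(1992), 483--486.

\bibitem{VZ} W. Veys and W. A. Z\'u\~niga-Galindo, {\it Zeta functions
for analytic mappings, log-principalization of ideals, and Newton
polyhedra}, Trans. Amer. Math. Soc. {\bf 360} (2008), 2205--2227.

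\end{thebibliography}

\end{document}
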